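\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\empt}{\emptyset}
\newcommand{\subs}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bb}{\mathfrak{b}}
\def\<{\langle}
\def\>{\rangle}

\title[Hausdorff spaces of countable spread]{On countably compact and cellular-compact Hausdorff spaces of countable spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

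\begin{document}

\begin{abstract}
A topological space has {\em countable spread} if all of its discrete subspaces are countable.
By the solution of the S-space problem, it is consistent that every countably compact $T_3$ space
of countable spread is compact.

We settle the corresponding problem for $T_2$ spaces, as well as two questions of Tkachuk and Wilson,
by proving that
\begin{enumerate}[(1)]
\item PFA implies that every countably compact $T_2$ space of countable spread is compact, and the
consistency of this statement needs no large cardinals;
\item $MA_{\omega_1}$ yields the same for Urysohn spaces, but it is consistent with a hereditarily
separable $T_2$ counterexample;
\item in ZFC there is a hereditarily separable cellular-compact $T_2$ space that is not compact;
\item under CH there is a $0$-dimensional space as in (3).
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

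The following question goes back to the 1970s. It accompanies the Moore--Mr\'owka problem in
Nyikos's list of classic problems \cite{Ny}.

\smallskip
\noindent {\sc Problem} {\em Is there a hereditarily separable, countably compact space that is not compact?}
\smallskip

Tychonov examples were constructed by Ostaszewski \cite{Os} from $\diamondsuit$ and by Hajnal and Juh\'asz
\cite{HJ2} from CH. On the other hand, Todor\v cevi\'c \cite{To1} proved it consistent that there are no S-spaces,
and this also follows from PFA, see \cite{Ba,To3}. In that case all $T_3$ spaces of countable spread are Lindel\"of,
so for $T_3$ spaces the problem is undecidable.

This reasoning is not available for $T_2$ spaces. Hereditarily separable $T_2$ spaces that are not Lindel\"of exist in ZFC.
So do separable, countably compact $T_2$ spaces that are so far from regular that any two of their infinite closed
subsets meet, see \cite{JShSS}. As far as we know, it has remained open whether the problem has a $T_2$
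example in ZFC.

Our main result, Theorem \ref{tm:pfa}, shows that under PFA {\em every countably compact $T_2$ space of
countable spread is compact}. In Theorem \ref{tm:con} we obtain a model of this statement from the consistency of ZFC
alone. Hence the problem is undecidable for $T_2$ spaces as well.

Weiss \cite{We} proved from $MA_{\omega_1}$ that perfect, countably compact $T_3$ spaces are compact, and
Szentmikl\'ossy \cite{Sz} proved from the same axiom that compact $T_2$ spaces of countable spread are hereditarily
Lindel\"of. So one may ask if $MA_{\omega_1}$ is enough for our result. By Theorem \ref{tm:ma} it is enough for
Urysohn spaces, and by Theorem \ref{tm:notma} it is not enough for $T_2$ spaces.

Tkachuk and Wilson \cite{TW} called a space {\em cellular-compact} if for every disjoint family of non-empty open sets
some compact subspace meets all members of the family. They posed the analogous problems for this class.

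\smallskip
\noindent {\sc Question 5.3} {\em Is every hereditarily separable cellular-compact space compact?}

\noindent {\sc Question 5.4} {\em Is every cellular-compact space of countable spread compact?}
\smallskip

Juh\'asz, Soukup and Szentmikl\'ossy showed in \cite{JSS}, the starting point of the present work, that both answers are
positive for $T_3$ spaces if there is no S-space. They also showed that first countable cellular-compact $T_2$ spaces
are automatically $T_3$. Here regularity turns out to be indispensable: Theorem \ref{tm:zfc} answers both questions
negatively for $T_2$ spaces, in ZFC. Theorem \ref{tm:ch} gives a $0$-dimensional counterexample under CH, so for
$T_3$ spaces both questions are independent of ZFC.

A space is {\em Urysohn} if distinct points have disjoint closed neighborhoods. A sequence $\<x_\xi:\xi<\omega_1\>$ is
{\em left separated} if no $x_\eta$ is in the closure of $\{x_\xi:\xi<\eta\}$. A space is hereditarily separable iff it contains
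no such sequence. In forcing, $q\le p$ means that $q$ is stronger than $p$, and $Fn(I,2)$ is the poset of finite partial
functions from $I$ to $2$.

\section{When countably compact implies compact}

A {\em closed ultrafilter} on a space $X$ is a maximal family of closed sets with the finite intersection property.
It is {\em free} if its intersection is empty, and {\em $\sigma$-complete} if it is closed under countable intersections.
Every non-compact space carries a free closed ultrafilter. In a countably compact space every closed ultrafilter
is $\sigma$-complete, because the intersection of countably many of its members meets each of its members.

Up to and including Lemma \ref{lm:generic}, we fix a $T_2$ space $X$ of countable spread and a free $\sigma$-complete
closed ultrafilter $\mc F$ on $X$. Our aim is to force an uncountable discrete subspace of $X$.

\begin{definition}
A subset of $X$ is {\em small} if it is disjoint from some member of $\mc F$, and {\em large} otherwise.
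\end{definition}

The small sets form a $\sigma$-ideal, every point has a small open neighborhood, and a closed set is large iff it
belongs to $\mc F$. The next lemma is an instance of a well-known argument of \v Sapirovski\u\i.

\begin{lemma}\label{lm:sep}
Every large set $A$ has a countable subset $B$ with $\ov B\in\mc F$.
\end{lemma}

\begin{proof}
Otherwise all countable subsets of $A$ have small closures. Then for $\alpha<\omega_1$ we can recursively pick points
\[
x_\alpha\in A\setm\Big(\ov{\{x_\beta:\beta<\alpha\}}\cup\bigcup_{\beta<\alpha}U_\beta\Big)
\]
and small open sets $U_\alpha\ni x_\alpha$. These points form an uncountable discrete subspace.
\end{proof}

Fix a base $\mc B$ of $X$ consisting of small sets, a base $\mc E\subs\mc F$ of the filter $\mc F$, and a regular cardinal
$\theta>\omega_1$ with $a=\<X,\mc B,\mc E\>\in H(\theta)$. By a {\em model} we mean a countable $M\prec H(\theta)$ with $a\in M$.
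If $M\in N$ are models then $M\subs N$. For a model $M$ we put
\[
\Tr(M)=\bigcap(\mc E\cap M).
\]
This set belongs to $\mc F$, so it is not empty.

\begin{lemma}\label{lm:trace}
Let $M$ be a model and let $A\in M$ be a subset of $X$.\\
(i) If $A$ is small then $A\cap\Tr(M)=\empt$. In particular, $M\cap\Tr(M)=\empt$.\\
(ii) If $A$ is large then $\Tr(M)\subs\ov{A\cap M}$.
\end{lemma}

\begin{proof}
(i) By elementarity, $A$ misses a member of $\mc E\cap M$. For the second statement, note that singletons are small.

(ii) By Lemma \ref{lm:sep} and elementarity, $M$ contains a countable $B\subs A$ and an $E\in\mc E$ with $E\subs\ov B$.
Then $B\subs M$ and $\Tr(M)\subs E$.
\end{proof}

\begin{lemma}\label{lm:reflect}
Let $M_0\in M_1\in\dots\in M_n$ be models, let $x_i\in\Tr(M_i)$ for $i\le n$, and assume that $x_i\in M_{i+1}$ for $i<n$.
If $T\in M_0$ and $\<x_0,\dots,x_n\>\in T\subs X^{n+1}$, then
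\[
T\cap M_0\cap W^{n+1}\ne\empt
\]
for every open neighborhood $W$ of $x_0$.
\end{lemma}

\begin{proof}
Put $T_{n+1}=T$. Going downwards, for $i\le n$ and $s\in X^i$ let
\[
A(s)=\{z\in X:s^\frown z\in T_{i+1}\}\quad\text{and}\quad T_i=\{s\in X^i:A(s)\text{ is large}\}.
\]
All the sets $T_i$ belong to $M_0$.

We first show, by downward induction, that $s_i=\<x_j:j<i\>\in T_i$. This holds for $i=n+1$. If $s_{i+1}\in T_{i+1}$ then
$x_i\in A(s_i)\cap\Tr(M_i)$. Since $A(s_i)\in M_i$, Lemma \ref{lm:trace}(i) shows that $A(s_i)$ is large, that is, $s_i\in T_i$.
Thus the empty sequence belongs to $T_0$.

Now assume that $i\le n$ and $s\in T_i\cap M_0\cap W^i$. Then $A(s)\in M_0$ is large, so $x_0\in\ov{A(s)\cap M_0}$ by
Lemma \ref{lm:trace}(ii). Pick $z\in A(s)\cap M_0\cap W$; then $s^\frown z\in T_{i+1}\cap M_0\cap W^{i+1}$.
Starting with the empty sequence, we reach the required element of $T$ in $n+1$ steps.
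\end{proof}

Our poset uses Todor\v cevi\'c's method of models as side conditions \cite{To3}. Choosing the points from the sets
$\Tr(M)$ is familiar from the work of Fremlin, Nyikos, Balogh and Dow on the Moore--Mr\'owka problem, see e.g.\ \cite{Bal}.
In a $T_3$ space one assigns to these points neighborhoods with small closures. In our situation there may be no
non-empty open set with small closure. We make up for this by admitting {\em idle} points. These get no neighborhood and
are not put into the discrete subspace, but they must stay outside the closures of all later neighborhoods.
By Lemma \ref{lm:reflect}, one idle point leaves enough room to reflect a whole condition.

\begin{definition}
A {\em triple} is an object $\<M,x,V\>$ such that $M$ is a model, $x\in\Tr(M)$, and either $x\in V\in\mc B$ or $V=\empt$.
The triple is {\em active} in the first case and {\em idle} in the second. We write
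\[
\<M,x,V\>\lhd\<N,y,U\>\quad\text{iff}\quad\<M,x,V\>\in N\ \text{ and }\ x\notin\ov U.
\]
Let $P$ consist of the finite sets of triples in which any two distinct members are $\lhd$-comparable,
ordered by reverse inclusion.
\end{definition}

\begin{lemma}\label{lm:proper}
$P$ is proper.
\end{lemma}

\begin{proof}
Let $\lambda$ be a large regular cardinal, let $M^*\prec H(\lambda)$ be countable with $a,\theta,P\in M^*$, and let
$p\in P\cap M^*$. Then $M_0=M^*\cap H(\theta)$ is a model and $p\subs M_0$. Pick $x_0\in\Tr(M_0)$ and put
$t_0=\<M_0,x_0,\empt\>$. Clearly $q=p\cup\{t_0\}\in P$. We show that $q$ is $(M^*,P)$-generic.

Let $D\in M^*$ be dense in $P$ and let $r\le q$. We have to find a member of $D\cap M^*$ compatible with $r$, and we may
assume that $r\in D$. Put $s=r\cap M_0$; then $s\in M_0$. The remaining members of $r$ are $t_0$ and the triples
$\lhd$-above it. List them as $t_i=\<M_i,x_i,V_i\>$ for $i\le n$, so that $t_i\lhd t_j$ whenever $i<j$.
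Since $V_0=\empt$, the open set
\[
W=X\setm\bigcup_{j\le n}\ov{V_j}
\]
contains $x_0$.

Let $T$ be the set of those $\<x'_0,\dots,x'_n\>\in X^{n+1}$ for which there are triples $t'_i=\<M'_i,x'_i,V'_i\>$ with
$s\cup\{t'_0,\dots,t'_n\}\in D$. Then $T\in M^*\cap H(\theta)=M_0$ and $\<x_0,\dots,x_n\>\in T$. Lemma \ref{lm:reflect} gives
$\<x'_0,\dots,x'_n\>\in T\cap M_0\cap W^{n+1}$. By elementarity, the witnessing triples $t'_i$ can be found in $M^*$, hence in $M_0$.
So $r'=s\cup\{t'_0,\dots,t'_n\}\in D\cap M^*$. For all $i,j\le n$ we have $t'_i\in M_0\subs M_j$ and $x'_i\notin\ov{V_j}$,
that is, $t'_i\lhd t_j$. Consequently $r\cup r'\in P$.
\end{proof}

For $\alpha<\omega_1$ let $D_\alpha$ be the set of conditions that contain an active triple $\<M,x,V\>$ with $\alpha\in M$.

\begin{lemma}\label{lm:generic}
Each $D_\alpha$ is dense in $P$. If a filter $G$ meets every $D_\alpha$ then the points of the active triples in $\bigcup G$ form
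an uncountable discrete subspace of $X$.
\end{lemma}

\begin{proof}
Given $p$ and $\alpha$, take a model $N$ with $p,\alpha\in N$ and a point $y\in\Tr(N)$. Then $y\notin N$, so $y$ differs from the
finitely many points occurring in $p$. As $X$ is $T_2$, there is $U\in\mc B$ with $y\in U$ such that $\ov U$ contains none of
these points. Then $p\cup\{\<N,y,U\>\}\in D_\alpha$.

Models are countable, so $\bigcup G$ contains uncountably many active triples. Any two of them are comparable, say
$\<M,x,V\>\lhd\<N,y,U\>$. Then $x\notin U$ by definition, and $y\notin V$ by Lemma \ref{lm:trace}(i) because $V\in N$ is small.
\end{proof}

The last two lemmas and the remarks opening this section yield our main result.

\begin{theorem}\label{tm:pfa}
PFA implies that no $T_2$ space of countable spread carries a free $\sigma$-complete closed ultrafilter.
In particular, under PFA every countably compact $T_2$ space of countable spread is compact. \qed
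\end{theorem}

This also removes regularity from the theorem of Weiss, at the price of a stronger axiom.

\begin{corollary}
Under PFA, every countably compact $T_2$ space whose closed sets are $G_\delta$ is compact.
\end{corollary}

\begin{proof}
A discrete subspace is open in its closure, so in such a space it is an $F_\sigma$. It is therefore a countable union of closed
discrete sets, and these are finite. So the spread is countable.
\end{proof}

Next we eliminate the large cardinals. We follow Todor\v cevi\'c's idea \cite{To2} of replacing chains of models by
matrices, in the form presented by Asper\'o and Mota \cite{AM}. Let $\theta=\omega_2$ and write $\delta_N=N\cap\omega_1$.
A finite set $\mc N$ of models is {\em symmetric} if for all $K,N,N'\in\mc N$:
\begin{enumerate}[(S1)]
\item if $\delta_N=\delta_{N'}$ then there is an $\in$-isomorphism $\Psi_{N,N'}:N\to N'$, and it is the identity on $N\cap N'$;
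\item if $\delta_K<\delta_N$ then $K\in N''$ for some $N''\in\mc N$ with $\delta_{N''}=\delta_N$;
\item if $K\in N$ and $\delta_N=\delta_{N'}$ then $\Psi_{N,N'}(K)\in\mc N$.
\end{enumerate}
By \cite[Lemma 2.3]{AM}, if $\mc N$ is symmetric and $N\in\mc N$ then $\mc N\cap N$ is symmetric. Moreover, for every symmetric
$\mc W$ with $\mc N\cap N\subs\mc W\subs N$ the set
\begin{equation}\label{eq:amalg}
\mc N\cup\{\Psi_{N,N'}(K):K\in\mc W,\ N'\in\mc N,\ \delta_{N'}=\delta_N\}
\end{equation}
is symmetric.

We also need Shelah's $\omega_2$-p.i.c., see \cite[Ch.~VIII, \S2]{Sh}. The following condition is sufficient for a poset $Q$ to
have this property.
\begin{itemize}
\item[$(*)$] Let $\lambda$ be large and regular, let $M^*,N^*\prec H(\lambda)$ be countable with $Q\in M^*\cap N^*$, and let
$h:M^*\to N^*$ be an isomorphism that is the identity on $M^*\cap N^*$. Then every $p\in Q\cap M^*$ has an
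$(M^*,Q)$-generic extension which forces $h[\dot G\cap M^*]=\dot G\cap N^*$.
\end{itemize}
Shelah proved that, under CH, a countable support iteration of length $\omega_2$ of proper $\omega_2$-p.i.c.\ posets has the
$\omega_2$-c.c., and that each of its initial segments of length $<\omega_2$ preserves CH.

\begin{lemma}\label{lm:pic}
Assume CH. Let $X$ be a countably compact, non-compact $T_2$ space of countable spread whose cardinality and weight are at
most $\omega_1$. Then some proper $\omega_2$-p.i.c.\ poset of size $\le 2^{\omega_1}$ adds an uncountable discrete subspace to $X$.
\end{lemma}

\begin{proof}
We may assume that $X=\omega_1$ as a set. Fix $\mc F$ as before. We can take $\mc B=\{B_\xi:\xi<\omega_1\}$ and, by CH and
Lemma \ref{lm:sep}, $\mc E=\{E_\xi:\xi<\omega_1\}$. Include these two enumerations in the parameter $a$ and let $\theta=\omega_2$.
Then for a model $N$ the sets $N\cap X$, $N\cap\mc B$ and $\Tr(N)$ depend only on $\delta_N$.

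Let $Q$ consist of the pairs $p=\<\mc N_p,w_p\>$ where $\mc N_p$ is symmetric, $w_p$ is a function with domain
$\{\delta_N:N\in\mc N_p\}$, and for $M,N\in\mc N_p$ with $w_p(\delta_M)=\<x,V\>$ and $w_p(\delta_N)=\<y,U\>$ the following hold:
\begin{itemize}
\item $\<M,x,V\>$ is a triple;
\item if $\delta_M<\delta_N$ then $\<x,V\>\in N$ and $x\notin\ov U$.
\end{itemize}
These two requirements depend only on $w_p$. We order $Q$ by reverse inclusion in both coordinates.
The proof of Lemma \ref{lm:generic} shows that $Q$ adds a discrete subspace of $X$ that is unbounded in $\omega_1$.

Let $M^*\prec H(\lambda)$ be countable with $Q\in M^*$. The intersection of all models occurring in $Q$ is a countable set that is
definable from $Q$ and contains $a$. So $a\in M^*$, and $M=M^*\cap H(\omega_2)$ is a model.

\smallskip
\noindent{\bf Claim.} {\em If $M\in\mc N_q$ and $w_q(\delta_M)=\<x_0,\empt\>$ then $q$ is $(M^*,Q)$-generic.}
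\smallskip

Let $D\in M^*$ be dense and let $r\le q$ belong to $D$. By (S2) and (S3), every ordinal in $\dom w_r\cap\delta_M$ equals
$\delta_K$ for some $K\in\mc N_r\cap M$. Hence
\[
s=\<\mc N_r\cap M,\ w_r\rest\delta_M\>\in Q\cap M.
\]
Let $\delta_M=\delta_0<\dots<\delta_n$ be the other members of $\dom w_r$, and let $w_r(\delta_i)=\<x_i,V_i\>$. By (S2) there are
models $M=M_0\in\dots\in M_n$ with $\delta_{M_i}=\delta_i$. Put $W=X\setm\bigcup_{j\le n}\ov{V_j}$, so that $x_0\in W$.

Let $T$ consist of those $\<x'_0,\dots,x'_n\>$ for which some $r'\le s$ in $D$ has exactly $n+1$ ordinals in
$\dom w_{r'}\setm\dom w_s$, and $x'_0,\dots,x'_n$ are the points that $w_{r'}$ assigns to them.
Then $\<x_0,\dots,x_n\>\in T\in M$. By Lemma \ref{lm:reflect} and elementarity, there is such an $r'\in M$ with all $x'_i\in W$.
The function $w_r\cup w_{r'}$ then satisfies the two requirements above. Together with the set \eqref{eq:amalg}, formed from
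$\mc N=\mc N_r$, $N=M$ and $\mc W=\mc N_{r'}$, it gives a common extension of $r$ and $r'$. This proves the Claim.

\smallskip
Now we check $(*)$; its special case $M^*=N^*$ gives properness. Put $N=N^*\cap H(\omega_2)$. Then $\delta_M=\delta_N$, and
$\{M,N\}$ is symmetric with $\Psi_{M,N}=h\rest M$. For $r\in Q\cap M^*$ we have $w_r\in M\cap N$, and so $h(r)=\<h[\mc N_r],w_r\>$.
Given $p\in Q\cap M^*$, pick $x_0\in\Tr(M)$ and define $q$ by
\[
\mc N_q=\{M,N\}\cup\mc N_p\cup h[\mc N_p],\qquad w_q=w_p\cup\{\<\delta_M,\<x_0,\empt\>\>\}.
\]
The set $\mc N_q$ is of the form \eqref{eq:amalg}, so $q$ is a condition below $p$, and it is generic by the Claim.
If a condition extends both $q$ and some $r\in Q\cap M^*$ then by (S3) it extends $h(r)$. The same applies to $h^{-1}$.
So $q$ forces $h[\dot G\cap M^*]=\dot G\cap N^*$.
\end{proof}

\begin{theorem}\label{tm:con}
If ZFC is consistent then so is ZFC together with the statement that every countably compact $T_2$ space of countable spread
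is compact.
\end{theorem}

\begin{proof}
For $A\subs\omega_2\times\omega_2$ put $A^\xi=\{x:\<x,\xi\>\in A\}$. Let $X(A)$ be the set $\bigcup_\xi A^\xi$ with the topology
generated by the sets $A^\xi$. Call $A$ a {\em code} if
\begin{enumerate}[(a)]
\item any two distinct points of $X(A)$ lie in disjoint sets $A^\xi$ and $A^\eta$, respectively;
\item no finitely many of the sets $A^\xi$ cover $X(A)$;
\item every $\omega$-sequence in $X(A)$ has a cluster point in $X(A)$.
\end{enumerate}
If $A$ is a code then $X(A)$ is a countably compact, non-compact $T_2$ space.

We start from a model of GCH and $\diamondsuit(E)$, where $E=\{\alpha<\omega_2:\cf\alpha=\omega_1\}$, for instance from $L$.
We define a countable support iteration $\<P_\alpha,\dot Q_\alpha:\alpha<\omega_2\>$ whose iterands are trivial or come from
Lemma \ref{lm:pic}. By Shelah's theorem, $P_{\omega_2}$ is proper and $\omega_2$-c.c., and CH holds at all intermediate stages.
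By induction and counting nice names, each $P_\alpha$ with $\alpha\le\omega_2$ may be taken to be a subset of $H(\omega_2)$, and it
forces $2^{\omega_1}=\omega_2$. So, in the usual way, a $\diamondsuit(E)$-sequence transferred to $H(\omega_2)$ supplies
$P_\alpha$-names $\dot A_\alpha$ for subsets of $\alpha\times\alpha$ with the following property: in the final model $V[G]$,
for every $A\subs\omega_2\times\omega_2$ the set
\begin{equation}\label{eq:guess}
\{\alpha\in E:\dot A_\alpha[G_\alpha]=A\cap(\alpha\times\alpha)\}
\end{equation}
is stationary. If $\alpha\in E$ and, in $V[G_\alpha]$, the set $\dot A_\alpha[G_\alpha]$ is a code of a space of countable spread, then
$Q_\alpha$ is the poset given by Lemma \ref{lm:pic} for this space. Otherwise $Q_\alpha$ is trivial.

Work in $V[G]$, and let $Y$ be a countably compact, non-compact $T_2$ space. Fix an open cover of $Y$ with no finite subcover,
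and let $\mc U$ be the family of open sets that are included in a member of this cover. Since $\omega_2^\omega=\omega_2$, a closing-off
argument gives $Z\subs Y$ and $\mc U'\subs\mc U$, both of size $\le\omega_2$, such that the traces of the members of $\mc U'$ on $Z$
cover $Z$ and satisfy (a)--(c). Identifying $Z$ with a subset of $\omega_2$, we get a code $A$ such that $X(A)$ is $Z$ with a
topology coarser than the one inherited from $Y$. It suffices to find an uncountable discrete subspace of $X(A)$.

For $\alpha\in E$, by properness every $\omega$-sequence in $\alpha$ that belongs to $V[G_\alpha]$ is in $\beta^\omega\cap V[G_\beta]$
for some $\beta<\alpha$. By CH in $V[G_\beta]$, the latter set has size $\le\omega_1$. Hence there is a club $C\subs\omega_2$ such that
for $\alpha\in C\cap E$ the set $A'=A\cap(\alpha\times\alpha)$ satisfies (a) and (b), the underlying set of $X(A')$ is $X(A)\cap\alpha$,
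and every $\omega$-sequence in this set that belongs to $V[G_\alpha]$ has an $X(A)$-cluster point below $\alpha$.

Take $\alpha\in C$ from the set \eqref{eq:guess}. Then $A'$ is a code in $V[G_\alpha]$. So $X(A')$ has an uncountable discrete subspace,
either already in $V[G_\alpha]$ or else in $V[G_{\alpha+1}]$. This subspace stays uncountable in $V[G]$. Its discreteness is
witnessed by finite intersections of sets $A^\xi$, so it is discrete in $X(A)$ too.
\end{proof}

We do not know if the conclusion of Theorem \ref{tm:con} follows from the mere non-existence of S-spaces.

\section{When Martin's axiom suffices}

\begin{theorem}\label{tm:ma}
$MA_{\omega_1}$ implies that every countably compact Urysohn space of countable spread is compact and hereditarily Lindel\"of.
\end{theorem}

For Tychonov spaces this can be deduced from Szentmikl\'ossy's theorem \cite{Sz} by mapping into $[0,1]^{\omega_1}$, and that case
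may well be folklore. For Urysohn spaces we adapt the ideas of his proof in the following lemma. We use two standard consequences
of $MA_{\omega_1}$: that $\mathfrak p>\omega_1$, and that every uncountable subset of a ccc poset has an uncountable subset of
pairwise compatible conditions.

\begin{lemma}\label{lm:ma}
Assume $MA_{\omega_1}$. Let $X$ be countably compact, and for $\alpha<\omega_1$ let $U_\alpha$ be an open neighborhood of a point
$y_\alpha$ such that $\ov{U_\alpha}\cap\ov{\{y_\beta:\beta>\alpha\}}=\empt$. Then $X$ has an uncountable discrete subspace.
\end{lemma}

\begin{proof}
Assume that $X$ has countable spread. We identify $\mc P(\omega_1)$ with the Cantor cube $2^{\omega_1}$. Put
$k_\beta=\{\alpha:y_\beta\in U_\alpha\}$ and $Z_\gamma=\ov{\{y_\beta:\beta\ge\gamma\}}$. Let $K_\gamma$ be the union of the closures of all
countable subsets of $\{k_\beta:\beta\ge\gamma\}$. The sets $K_\gamma$ decrease, and each of them includes the closures of its
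countable subsets.

As $\mathfrak p>\omega_1$, every $v\in K_\gamma$ is the limit of a sequence $\<k_{\beta_m}:m<\omega\>$ with all $\beta_m\ge\gamma$.
Taking a cluster point of $\<y_{\beta_m}:m<\omega\>$, we see that
\begin{equation}\label{eq:point}
Z_\gamma\cap\bigcap_{\alpha\in v}\ov{U_\alpha}\ne\empt\quad\text{for all }v\in K_\gamma.
\end{equation}

\noindent{\bf Claim.} {\em If $n\ge1$ and $v_\xi\in(K_\xi)^n$ for $\xi<\omega_1$, then $\<\empt,\dots,\empt\>\in\ov{\{v_\xi:\xi<\delta\}}$
for some $\delta<\omega_1$.}
\smallskip

Suppose that this fails for $n=1$. Then for each $\delta$ there is a finite $a_\delta\subs\omega_1$ that meets $v_\xi$ for all
$\xi<\delta$. Choose countable ordinals $\delta_\zeta\le\xi_\zeta$ for $\zeta<\omega_1$ such that $a_{\delta_\zeta}\subs\xi_\zeta$, and
$\xi_\eta<\delta_\zeta$ whenever $\eta<\zeta$. By \eqref{eq:point} pick $z_\zeta\in Z_{\xi_\zeta}$ that lies in $\ov{U_\alpha}$ for all
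$\alpha\in v_{\xi_\zeta}$. The closed set $\bigcup\{\ov{U_\alpha}:\alpha\in a_{\delta_\zeta}\}$ contains $z_\eta$ for all $\eta<\zeta$.
It is disjoint from the closed set $Z_{\xi_\zeta}$, which contains $z_\eta$ for all $\eta\ge\zeta$. So the points $z_\zeta$ form an
uncountable free sequence, hence a discrete subspace, a contradiction.

For the step from $n$ to $n+1$, write $v_\xi=\<u_\xi,t_\xi\>\in(K_\xi)^n\times K_\xi$. For each $\gamma<\omega_1$, the case $n=1$
applied to $\<t_{\gamma+\xi}:\xi<\omega_1\>$ gives a countable $C_\gamma\subs\omega_1\setm\gamma$ with
$\empt\in\ov{\{t_\xi:\xi\in C_\gamma\}}$. By compactness there is $u'_\gamma$ with
$\<u'_\gamma,\empt\>\in\ov{\{v_\xi:\xi\in C_\gamma\}}$, and necessarily $u'_\gamma\in(K_\gamma)^n$. The inductive hypothesis gives
$\delta$ with $\<\empt,\dots,\empt\>\in\ov{\{u'_\gamma:\gamma<\delta\}}$. Any countable ordinal that includes
$\bigcup_{\gamma<\delta}C_\gamma$ is then as required, and the Claim is proved.

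\smallskip
Let $R$ consist of the finite sets $p\subs\omega_1$ such that $y_\beta\notin U_\alpha$ for distinct $\alpha,\beta\in p$, ordered by
reverse inclusion. We show that $R$ is ccc. Any uncountable subset of $R$ contains conditions $\rho\cup q_\xi$ for $\xi<\omega_1$,
where the sets $q_\xi$ have the same size $n\ge1$ and $\xi\le\min q_\xi\le\max q_\xi<\min q_\eta$ for $\xi<\eta$. Apply the Claim to
$v_\xi=\<k_\beta:\beta\in q_\xi\>$ to get $\delta$. Since $q_\delta$ is finite, there is $\xi<\delta$ with $k_\beta\cap q_\delta=\empt$ for all
$\beta\in q_\xi$. Thus for $\beta\in q_\xi$ and $\alpha\in q_\delta$ we have $y_\beta\notin U_\alpha$, and also $y_\alpha\notin U_\beta$ because
$\beta<\alpha$. So $\rho\cup q_\xi\cup q_\delta\in R$.

By $MA_{\omega_1}$, uncountably many singletons $\{\alpha\}$ are pairwise compatible in $R$. The corresponding points $y_\alpha$
form a discrete subspace, a contradiction.
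\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:ma}]
Suppose that such a space $X$ is not compact, and let $\mc F$ be a free closed ultrafilter on it. Then $\mc F$ is $\sigma$-complete
and its members are infinite. As $X$ is Urysohn, every point with at most one exception has a neighborhood whose closure misses a
member of $\mc F$. So for $\alpha<\omega_1$ we can recursively choose $y_\alpha\in\bigcap_{\beta<\alpha}F_\beta$, an open
$U_\alpha\ni y_\alpha$, and $F_\alpha\in\mc F$ with $\ov{U_\alpha}\cap F_\alpha=\empt$. This contradicts Lemma \ref{lm:ma}.

So $X$ is compact, and hence $T_3$. If it were not hereditarily Lindel\"of, there would be points $y_\alpha$ and open sets
$O_\alpha\ni y_\alpha$ with $y_\beta\notin O_\alpha$ for $\alpha<\beta<\omega_1$. Choosing open $U_\alpha\ni y_\alpha$ with
$\ov{U_\alpha}\subs O_\alpha$, we would contradict the lemma again.
\end{proof}

In particular, the compact spaces obtained in Theorem \ref{tm:pfa} are perfectly normal. Our next result shows that
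``Urysohn'' cannot be weakened to ``$T_2$'' in Theorem \ref{tm:ma}.

\begin{theorem}\label{tm:notma}
It is consistent with $MA+\mathfrak c=\omega_2$ that there is a hereditarily separable, countably compact $T_2$ space that is not
compact.
\end{theorem}

The space is built from Cohen generic partitions, as are the strongly anti-Urysohn spaces of \cite{JSS2}. To keep it hereditarily
separable while forcing MA, we add countable networks for the topologies generated by boundedly many of the partitions.
Adding countable networks by ccc forcing is a known device, see \cite{Ci}.

\begin{proof}
Over a model of GCH we define a finite support iteration $\<P_\alpha,\dot Q_\alpha:\alpha<\omega_2\>$. Let $S$ be the set of odd
ordinals below $\omega_2$. For $\alpha\in S$ we let $Q_\alpha=Fn(\omega_2,2)$, which adds a function $c_\alpha:\omega_2\to2$.
Say that $\<x,\alpha\>,\<y,\beta\>\in\omega_2\times S$ {\em agree} if
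\[
c_\alpha(x)=c_\alpha(y)\quad\text{and}\quad c_\beta(x)=c_\beta(y).
\]
A partial function from $\omega_2\times S$ to $\omega$ is {\em good} if any two pairs with the same value agree. Put
$\Pi_\delta=\omega_2\times(S\cap\delta)$. If $\cf\delta=\omega_1$ then $Q_\delta$ is the poset of finite good functions with domain
included in $\Pi_\delta$, ordered by reverse inclusion. It clearly adds a good function defined on all of $\Pi_\delta$.
At the remaining stages we force with ccc posets of size $\le\omega_1$, using the usual bookkeeping for MA.

We prove by induction on $\delta<\omega_2$ that $P_\delta$ forces the following:
\begin{enumerate}[(i)]
\item if $\cf\delta\ne\omega_1$ then there is a good function defined on $\Pi_\delta$;
\item if $\cf\delta=\omega_1$ then $Q_\delta$ is ccc.
\end{enumerate}

By the inductive hypothesis, $P_\delta$ is ccc and forces that each $\Pi_\gamma$ with $\gamma<\delta$ is a countable union of sets of
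pairwise agreeing pairs. For $\gamma\in S$ the set $\omega_2\times\{\gamma\}$ is the union of two such sets. This gives (i), both
for successor $\delta$ and for $\cf\delta=\omega$.

To prove (ii), suppose that $p\in P_\delta$ forces that $\dot r_\xi$, $\xi<\omega_1$, are pairwise incompatible members of $Q_\delta$.
Choose $p_\xi\le p$ that forces $\dot r_\xi=r_\xi$ for some $r_\xi$ in the ground model. We may assume that
$\dom r_\xi=\{\<x^\xi_i,\alpha^\xi_i\>:i<k\}$ and $r_\xi(x^\xi_i,\alpha^\xi_i)=m_i$, where $k$ and the $m_i$ do not depend on $\xi$.
We may also assume that $p_\xi(\alpha)$ is an actual member of $Fn(\omega_2,2)$ for each $\alpha\in S\cap\supp p_\xi$, that
$x^\xi_j\in\dom p_\xi(\alpha^\xi_i)$ for all $i,j<k$, and that the supports of the $p_\xi$ form a $\Delta$-system.

Fix a successor ordinal $\gamma<\delta$ above the root of this system, and a $P_\gamma$-name $\dot\varphi$ for a good function on
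$\Pi_\gamma$. Extend each $p_\xi\rest\gamma$ so that it decides $\dot\varphi(x^\xi_j,\alpha^\xi_i)$ for all $i,j<k$ with
$\alpha^\xi_i<\gamma$. Let
\[
d_\xi=\{x^\xi_j:j<k\}\cup\bigcup\{\dom p_\xi(\alpha):\alpha\in S\cap\supp p_\xi,\ \alpha\ge\gamma\}.
\]
By counting, and by the $\Delta$-system lemma applied to the finite sets $d_\xi$ and $\dom r_\xi$, we may assume that
\begin{enumerate}[(1)]
\item the set $I=\{i:\alpha^\xi_i<\gamma\}$ and, for $i\in I$ and $j<k$, the value decided for $\dot\varphi(x^\xi_j,\alpha^\xi_i)$ do not
depend on $\xi$;
\item for $\xi\ne\eta$ and $j,l<k$, either $x^\eta_j=x^\xi_j$ or $x^\eta_j\notin d_\xi$; moreover $x^\eta_j=x^\eta_l$ iff $x^\xi_j=x^\xi_l$;
\item $r_\xi\cup r_\eta$ is a function for all $\xi$ and $\eta$.
\end{enumerate}

As $P_\gamma$ is ccc, there are $\xi\ne\eta$ such that $p_\xi\rest\gamma$ and $p_\eta\rest\gamma$ are compatible. From $\gamma$ on, the
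supports of $p_\xi$ and $p_\eta$ are disjoint. So by (2) they have a common extension $q$ such that for $i\notin I$ and $j<k$
\[
q(\alpha^\xi_i)(x^\eta_j)=p_\xi(\alpha^\xi_i)(x^\xi_j)\quad\text{and}\quad
q(\alpha^\eta_i)(x^\xi_j)=p_\eta(\alpha^\eta_i)(x^\eta_j).
\]
Then $q$ forces that $\<x^\xi_j,\alpha^\xi_i\>$ and $\<x^\eta_j,\alpha^\eta_i\>$ agree for all $i,j<k$. For $i\notin I$ we have just arranged
this, and for $i\in I$ it follows from (1). As $r_\xi$ and $r_\eta$ are forced to be good, whenever $m_i=m_j$ the condition $q$ forces
\[
c_{\alpha^\xi_i}(x^\eta_j)=c_{\alpha^\xi_i}(x^\xi_j)=c_{\alpha^\xi_i}(x^\xi_i)\quad\text{and}\quad
c_{\alpha^\eta_j}(x^\xi_i)=c_{\alpha^\eta_j}(x^\eta_i)=c_{\alpha^\eta_j}(x^\eta_j).
\]
Thus $q$ forces that $r_\xi\cup r_\eta$ is good. This contradiction proves (ii).

It follows that $P_{\omega_2}$ is ccc, has a dense subset of size $\omega_2$, and forces $MA+\mathfrak c=\omega_2$. In the extension, let
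$X$ be $\omega_2$ with the topology generated by the sets
\[
U(\alpha,i)=\{x<\alpha:c_\alpha(x)=i\}\qquad(\alpha\in S,\ i<2).
\]
These bounded sets cover $X$, so $X$ is not compact. By genericity, for $x\ne y$ there is $\alpha\in S$ above both with
$c_\alpha(x)\ne c_\alpha(y)$, so $X$ is $T_2$.

If $A\subs X$ is countably infinite then $A\subs\beta$ and $A\in V[G_\beta]$ for some $\beta<\omega_2$. By genericity, for every
$\varepsilon\in Fn(S\setm\beta,2)$ there are infinitely many $x\in A$ with $c_\alpha(x)=\varepsilon(\alpha)$ for all $\alpha\in\dom\varepsilon$.
Since $\beta\in U(\alpha,i)$ implies $\alpha>\beta$, the point $\beta$ is an accumulation point of $A$. So $X$ is countably compact.

Finally, suppose that $\<x_\xi:\xi<\omega_1\>$ is left separated. This is witnessed by neighborhoods
$O_\xi=\bigcap_{\alpha\in b_\xi}U(\alpha,c_\alpha(x_\xi))$, where $b_\xi$ is a finite set of members of $S$ above $x_\xi$. By (i) there is a
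good function $\varphi$ defined on $\omega_2\times\bigcup_\xi b_\xi$. The finite set $\{\varphi(x_\xi,\alpha):\alpha\in b_\xi\}$ is the same
for infinitely many indices, and among these we can find $\xi<\eta$ with $x_\xi<x_\eta$. For every $\alpha\in b_\eta$ the pair
$\<x_\eta,\alpha\>$ agrees with some pair $\<x_\xi,\beta\>$, so $c_\alpha(x_\xi)=c_\alpha(x_\eta)$; also $x_\xi<x_\eta<\alpha$.
Hence $x_\xi\in O_\eta$, a contradiction.
\end{proof}

\section{When cellular-compact does not imply compact}

By \cite[Corollary 3.4]{JSS}, PFA implies that cellular-compact $T_3$ spaces of countable spread are compact. In contrast to
Theorem \ref{tm:pfa}, this cannot be extended to $T_2$ spaces in any model.

\begin{theorem}\label{tm:zfc}
There is a hereditarily separable, non-Lindel\"of $T_2$ space in which for every countable family of non-empty open sets some
convergent sequence meets all members of the family. In particular, this space is cellular-compact and not compact.
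\end{theorem}

A subset $E$ of a space is {\em strongly discrete} if its points have pairwise disjoint neighborhoods. We begin with the countable
dense part of the example, which is a variant of the Arhangel'ski\u\i--Franklin space.

\begin{lemma}\label{lm:D}
There is a countable space $D$, partitioned into infinite dense sets $D_t$ for $t\in2^{<\omega}$, in which every set that has finite
intersection with each $D_t$ is strongly discrete.
\end{lemma}

\begin{proof}
Let $D$ be the tree of non-empty finite sequences from $2^{<\omega}\times\omega$, and let $D_t$ consist of the sequences whose last
term is in $\{t\}\times\omega$. Call $E\subs D$ {\em thin} if $E\cap D_t$ is finite for all $t$. Declare $O\subs D$ open if for every
$d\in O$ the set of immediate successors of $d$ that are not in $O$ is thin. Every $d$ has infinitely many immediate successors in
$D_t$, so $D_t$ is dense.

Let $E$ be thin. For $e\in E$ let $O_e$ be the set of those $d\in D$ whose longest initial segment in $E$, possibly $d$ itself, is $e$.
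These sets are pairwise disjoint and $e\in O_e$. They are open, because if $d\in O_e$ then all immediate successors of $d$ outside $E$
are in $O_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:zfc}]
Fix a $\le^*$-increasing and unbounded sequence $\<f_\alpha:\alpha<\bb\>$ of functions from $\omega$ to $\omega\setm\{0\}$, and distinct
points $r_\alpha\in2^\omega$ for $\alpha<\bb$. Enumerate each $D_t$ in type $\omega$, and let $D_t[m]$ be the set of its first $m$ elements.
For $\alpha<\bb$ and $s\in2^{<\omega}$ put
\[
E_\alpha=\bigcup_{t\in2^{<\omega}}D_t[f_\alpha(|t|)],\quad
S_\alpha=\bigcup_{k<\omega}D_{r_\alpha\rest k}[f_\alpha(k)],\quad
B(\alpha,s)=\{\beta\le\alpha:s\subs r_\beta\}.
\]
Then $E_\alpha$ is thin, $S_\alpha$ is infinite, and $S_\beta\setm E_\alpha$ is finite whenever $\beta\le\alpha$.

Let $X$ be the disjoint union of $D$ and $\bb$. Declare $G\subs X$ open if $G\cap D$ is open in $D$ and, for every $\alpha\in G\cap\bb$,
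the set $S_\alpha\setm G$ is finite and $B(\alpha,s)\subs G$ for some $s\subs r_\alpha$. This is a topology in which $D$ is a dense open
subspace and $S_\alpha$ converges to $\alpha$. The open cover $\{D\cup(\alpha+1):\alpha<\bb\}$ has no countable subcover, so $X$ is not
Lindel\"of.

Next we check that $X$ is $T_2$. Two points of $D$ can be separated because finite sets are thin. Now fix $\alpha<\bb$ and $d\in D$.
By Lemma \ref{lm:D} there are pairwise disjoint open sets $O_e\subs D$ with $e\in O_e$ for $e\in E_\alpha\cup\{d\}$.
For $s\in2^{<\omega}$ let
\[
G_s=B(\alpha,s)\cup\bigcup\{O_e:e\in E_\alpha\cap D_t\text{ for some }t\supseteq s\}.
\]
If $\beta\in B(\alpha,s)$ then $B(\beta,s)\subs B(\alpha,s)$, and all but finitely many points of $S_\beta$ lie in
$E_\alpha\cap\bigcup_{t\supseteq s}D_t$. So $G_s$ is open. Clearly $G_s\cap G_{s'}=\empt$ if $s$ and $s'$ are incomparable.
Hence for $\beta<\alpha$ and large $n$ the sets $G_{r_\alpha\rest n}$ and $G_{r_\beta\rest n}$ separate $\alpha$ and $\beta$.
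Also, if $d\in D_t$ and $n>|t|$ then $G_{r_\alpha\rest n}$ and $O_d$ separate $\alpha$ and $d$.

If $X$ were not hereditarily separable then, as $D$ is countable, there would be a left separated sequence
$\<\alpha_\xi:\xi<\omega_1\>$ in $\bb$. Pick $s_\eta\subs r_{\alpha_\eta}$ such that $\alpha_\xi\notin B(\alpha_\eta,s_\eta)$ for all $\xi<\eta$.
There are $\xi<\eta$ with $s_\xi=s_\eta$ and $\alpha_\xi<\alpha_\eta$. But then $\alpha_\xi\in B(\alpha_\eta,s_\eta)$, a contradiction.

Finally, let $U_n$ be non-empty open sets for $n<\omega$. Each $U_n$ meets each $D_t$, so there is $g\in\omega^\omega$ such that
$U_n\cap D_t[g(k)]\ne\empt$ whenever $n\le k$ and $|t|=k$. By unboundedness there is $\alpha<\bb$ with $f_\alpha(k)\ge g(k)$ for
infinitely many $k$. Then $S_\alpha$ meets every $U_n$. The set $S_\alpha\cup\{\alpha\}$ is compact, and disjoint families of non-empty open
sets in the separable space $X$ are countable. So $X$ is cellular-compact.
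\end{proof}

It remains to see that for $T_3$ spaces some assumption beyond ZFC is needed in \cite[Corollary 3.4]{JSS}. An uncountable set
$Y\subs2^{\omega_1}$ is an {\em HFD} if for every infinite $A\subs Y$ there is $\beta<\omega_1$ such that each
$\varepsilon\in Fn(\omega_1\setm\beta,2)$ is extended by a member of $A$. Hajnal and Juh\'asz \cite{HJ1} proved that HFDs exist under CH.

\begin{theorem}\label{tm:ch}
If there is an HFD, in particular if CH holds, then $2^{\omega_1}$ has a hereditarily separable, cellular-compact subspace that is
not compact.
\end{theorem}

\begin{proof}
Let $y_\alpha$, $\alpha<\omega_1$, be distinct members of an HFD. Put
\[
K_\alpha=\{x\in2^{\omega_1}:x(\gamma)=y_\alpha(\gamma)\text{ for all }\gamma\ge\alpha\}
\quad\text{and}\quad X=\bigcup_{\alpha<\omega_1}K_\alpha.
\]
Each $K_\alpha$ is compact and second countable, and it meets every basic open set of $2^{\omega_1}$ that is determined by coordinates
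below $\alpha$. So $X$ is dense in $2^{\omega_1}$, hence ccc, and for any countable family of non-empty open subsets of $X$ a single
$K_\alpha$ meets all its members. Thus $X$ is cellular-compact.

Suppose that $\<x_\xi:\xi<\omega_1\>$ is left separated in $X$. Pick finite $\varepsilon_\eta\subs x_\eta$ with
$\varepsilon_\eta\not\subs x_\xi$ for all $\xi<\eta$. Each $K_\alpha$ contains only countably many of the $x_\xi$. So we may assume that
$x_\xi\in K_{\alpha_\xi}$ with distinct $\alpha_\xi$, that the domains of the $\varepsilon_\xi$ form a $\Delta$-system with root $\rho$, and that
$\varepsilon_\xi\rest\rho$ does not depend on $\xi$. Let $\beta>\sup_{n<\omega}\alpha_n$ witness the HFD property for
$A=\{y_{\alpha_n}:n<\omega\}$. Choose $\eta\ge\omega$ such that $b=\dom\varepsilon_\eta\setm\rho$ is disjoint from $\beta$. Then
$\varepsilon_\eta\rest b\subs y_{\alpha_n}$ for some $n<\omega$. As $x_n$ coincides with $y_{\alpha_n}$ on $b$ and with $\varepsilon_\eta$ on $\rho$,
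we get $\varepsilon_\eta\subs x_n$, a contradiction.

So $X$ is hereditarily separable, while $2^{\omega_1}$ is not. Being a proper dense subspace of $2^{\omega_1}$, the space $X$ is not compact.
\end{proof}

\end{document}
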